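\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\CC{\mathcal{C}}
\newcommand\Set{\mathbf{Set}}
\newcommand\id{\mathrm{id}}
\newcommand\im[1]{\mathrm{Im}(#1)}
\newcommand\pair[2]{\langle#1,#2\rangle}
\newcommand\map[3]{#1:#2\longrightarrow#3}
\newcommand\mono[3]{#1:#2\rightarrowtail#3}
\newcommand\pow{\mathcal{P}}

\begin{document}

\title{Regular Aczel-Mendler Bisimulations via Images of Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular Aczel-Mendler bisimulations were introduced by Dubut to compare
coalgebras in regular categories that lack the axiom of choice. He proved
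that they: 1) are closed under composition, 2) agree with other coalgebraic
notions of bisimulation, 3) reduce to the classical notion when choice holds.
We give a short proof of these results under the same hypotheses. Being a
bisimulation is expressed as one inclusion between images, which makes sense
for any span. Closure under composition then becomes a three-line calculation,
in which no witness is constructed. Finally, we obtain the reformulation in
toposes without using the multiplication of the power-object monad.
\end{abstract}

\maketitle

\section*{Introduction}

A bisimulation relates states of two systems in such a way that related states
have matching transitions. When systems are coalgebras $X\longrightarrow FX$,
Aczel and Mendler~\cite{aczel89} record the matching in a witness
$R\longrightarrow FR$ on the relation $R$. The usual construction of a witness
for a composite relation selects intermediate states, and so depends on the
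axiom of choice. This is an obstacle in categories such as Stone spaces or
nominal sets.

Dubut~\cite{dubut25} removed the obstacle in every regular category by letting
the witness be a total relation. His main results are that the resulting
\emph{regular AM-bisimulations} compose when $F$ covers pullbacks, and that
they compare as expected with Hermida-Jacobs bisimulations and with behavioural
equivalences. His proofs build each new witness explicitly and then verify its
equations.

Most of this construction can be avoided. Write $[p,q]$ for the image of a span
$(p,q)$. A relation with legs $p$ and $q$, between coalgebras $\alpha$ and
$\beta$, has a witness exactly when
\[
  [\alpha\cdot p,\beta\cdot q]\sqsubseteq[Fp,Fq].
\]
This condition mentions no witness, makes sense when $p$ and $q$ are not
jointly monic, and passes from a span to its image. For a composite, it can
therefore be checked on the pullback span. There it follows by applying one
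elementary lemma on commutative squares twice, once to each side.

\subsection*{Outline}

Section~\ref{sec:images} proves two lemmas on images. Section~\ref{sec:regular}
recalls the notions of bisimulation and proves the main theorem.
Section~\ref{sec:topos} treats toposes, and is not needed for the main theorem.

\subsection*{Contributions}

The theorems are Dubut's, and the contribution lies in their proofs. We give:
\begin{enumerate}
\item A short proof of Theorem~\ref{thm:main}, which consists of the comparison
theorem \cite[Theorem~2.18]{dubut25}, closure under composition
\cite[Proposition~2.16]{dubut25}, and the comparison with plain
AM-bisimulations \cite[Proposition~2.13]{dubut25}. It assumes only the
textbook facts listed in Section~\ref{sec:facts}. It uses no embedding theorem,
no internal logic, and not even the associativity of relational composition.
\item A direct proof of the toposal characterisations
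\cite[Proposition~4.2, Corollary~4.6]{dubut25}.
\end{enumerate}
The material of~\cite{dubut25} on monads, distributive laws and simulations is
not treated here.

\subsection*{Related work}

The closest work besides~\cite{dubut25} is that of
Staton~\cite[Theorem~4.1]{staton11}, who compares the bisimulations of Hermida
and Jacobs~\cite{hermida98} with behavioural equivalences. For a jointly monic
span, the inclusion above is a rewriting of the Hermida-Jacobs condition.
Composing spans first and taking the image afterwards is Rutten's strategy in
$\Set$~\cite[Section~5]{rutten00}, where the second step uses choice. Arbitrary
spans also serve as bisimulations in~\cite{hirschowitz23}.

The lemmas of Section~\ref{sec:images} are standard facts about regular
categories (see~\cite{freyd90}), and we prove them for completeness. Applying
$F$ to the pullback that defines a composite is the classical idea behind
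relation lifting, due to Barr~\cite{barr70} and developed for regular
categories by Carboni, Kelly and Wood~\cite[Section~4.3]{carboni91}; see also
\cite{jacobs16,aristote25}. Our calculation borrows that idea. The classical
theorem that the lifting preserves composition cannot be quoted in its place:
it needs $F$ to preserve regular epis, and it fails under Dubut's hypotheses
(Example~\ref{ex:torsion}).

\subsection*{Comparison with the original proofs}

Once the composite relation is formed, the proof of closure under composition
in~\cite{dubut25} assembles a witness from five further pullbacks and a second
factorisation, and checks it by a chain of ten equalities. Here that witness
and its verification disappear. What remains of the construction is the
stability of regular epis in Lemma~\ref{lem:square}, which involves neither $F$
nor coalgebras. The two other witnesses built in~\cite{dubut25}, for
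Hermida-Jacobs bisimulations and for behavioural equivalences, are replaced by
the single pullback of Lemma~\ref{lem:inclusion}. The toposal reformulation no
longer depends on the long diagram chase identifying Kleisli composition with
relational composition \cite[Proposition~3.4]{dubut25}. The arguments for items
(2) and (5) of Theorem~\ref{thm:main} were already short, and we keep them.

\subsection*{Notations}

Composition of morphisms is written $g\cdot f$ and pairing $\pair{f}{g}$.
Inclusion of subobjects is $\sqsubseteq$. Regular epis are called
\emph{covers}.

\section{Images in a Regular Category}
\label{sec:images}

\subsection{Covers and Images}
\label{sec:facts}

Throughout, $\CC$ is a regular category: it has finite limits, every morphism
is a cover followed by a mono, and covers are stable under pullback. We use the
following basic consequences \cite[Chapter~2]{borceux94}. Covers compose. The
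factorisation of a morphism $a$ is unique up to isomorphism, and its mono part
represents the least subobject $\im{a}$ through which $a$ factors. Hence images
are stable under pullback, $a$ is a cover exactly when $\im{a}$ is its whole
codomain, and
\begin{equation}
\label{eq:image}
  \im{a\cdot k}\sqsubseteq\im{a},\quad\text{with equality if $k$ is a cover.}
\end{equation}

\begin{lem}
\label{lem:inclusion}
For $\map{a}{A}{C}$ and $\map{b}{B}{C}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\im{a}\sqsubseteq\im{b}$;
\item[(ii)] $a$ factors through $\im{b}$;
\item[(iii)] there is a mono $\mono{\pair{w}{e}}{W}{B\times A}$ such that $e$
is a cover and $b\cdot w=a\cdot e$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Given (ii), let $(w,e)$ be the pullback of $b$ and
$a$. Then $\pair{w}{e}$ is a mono, and $\im{e}$ is the pullback of $\im{b}$
along $a$, which is all of $A$. This gives (iii). Given (iii),
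\eqref{eq:image} yields
$\im{a}=\im{a\cdot e}=\im{b\cdot w}\sqsubseteq\im{b}$.
\end{proof}

\subsection{Spans and Relations}

A \emph{relation} from $X$ to $Y$ is a subobject of $X\times Y$. A span
$X\xleftarrow{p}A\xrightarrow{q}Y$ determines the relation
\[
  [p,q]=\im{\pair{p}{q}}.
\]
For relations $R$ from $X$ to $Y$ and $S$ from $Y$ to $Z$, the \emph{composite}
$R;S$ is the image of the evident morphism
$R\times_Y S\longrightarrow X\times Z$. Composition is monotone
by~\eqref{eq:image}, since inclusions $R\sqsubseteq R'$ and $S\sqsubseteq S'$
induce a morphism $R\times_Y S\longrightarrow R'\times_Y S'$ over $X\times Z$.

\begin{lem}
\label{lem:square}
Given a commutative diagram
\[
\begin{tikzcd}[row sep=small]
 & & T \arrow[dl,"u"'] \arrow[dr,"v"] & & \\
 & A \arrow[dl,"p"'] \arrow[dr,"q"] & & B \arrow[dl,"r"'] \arrow[dr,"s"] & \\
X & & Y & & Z
\end{tikzcd}
\]
we have $[p\cdot u,s\cdot v]\sqsubseteq[p,q];[r,s]$. Equality holds if the
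induced morphism $\map{c}{T}{A\times_Y B}$ is a cover.
\end{lem}

\begin{proof}
With $R=[p,q]$ and $S=[r,s]$, the morphism $\pair{p\cdot u}{s\cdot v}$ is the
composite
\[
  T\xrightarrow{\ c\ }A\times_Y B\twoheadrightarrow R\times_Y B
  \twoheadrightarrow R\times_Y S\twoheadrightarrow R;S
  \rightarrowtail X\times Z.
\]
The second and third arrows are covers, being pullbacks of
$A\twoheadrightarrow R$ and $B\twoheadrightarrow S$. So the part after $c$ has
image $R;S$, and \eqref{eq:image} gives both claims.
\end{proof}

\section{Bisimulations in a Regular Category}
\label{sec:regular}

\subsection{Coalgebras and Bisimulations}

Fix any endofunctor $F$ of $\CC$. A \emph{coalgebra} is a morphism
$\map{\alpha}{X}{FX}$. A \emph{homomorphism} from $\alpha$ to
$\map{\beta}{Y}{FY}$ is a morphism $\map{f}{X}{Y}$ with
$Ff\cdot\alpha=\beta\cdot f$. We recall the definitions used in~\cite{dubut25},
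writing their diagrams componentwise.

\begin{defi}
\label{def:bisim}
A relation represented by $\mono{\pair{p}{q}}{R}{X\times Y}$ is, from $\alpha$
to $\beta$:
\begin{itemize}
\item a \emph{regular AM-bisimulation} if there is a mono
$\mono{\pair{w}{e}}{W}{FR\times R}$ such that $e$ is a cover and
\begin{equation}
\label{eq:witness}
  Fp\cdot w=\alpha\cdot p\cdot e,\qquad Fq\cdot w=\beta\cdot q\cdot e;
\end{equation}
\item an \emph{AM-bisimulation} if \eqref{eq:witness} holds with $e=\id_R$ for
some $\map{w}{R}{FR}$;
\item an \emph{HJ-bisimulation} if $\pair{\alpha\cdot p}{\beta\cdot q}$ factors
through $\overline{F}R=[Fp,Fq]$;
\item a \emph{behavioural equivalence} if $(p,q)$ is a pullback in $\CC$ of two
homomorphisms from $\alpha$ and $\beta$ to a common coalgebra.
\end{itemize}
\end{defi}

Each condition transports along isomorphisms of spans, so the choice of
representing mono does not matter.

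\begin{defi}
The functor $F$ \emph{covers pullbacks} if the canonical morphism
$F(A\times_C B)\longrightarrow FA\times_{FC}FB$ is a cover for every cospan
$A\longrightarrow C\longleftarrow B$. The category $\CC$ satisfies the
\emph{regular axiom of choice} if every cover has a section.
\end{defi}

\subsection{Compatible Spans}

\begin{defi}
A span $X\xleftarrow{p}A\xrightarrow{q}Y$ is \emph{compatible} with $\alpha$
and $\beta$ if
\[
  [\alpha\cdot p,\beta\cdot q]\sqsubseteq[Fp,Fq].
\]
\end{defi}

The next lemma takes the place of the axiom of choice in the classical proof.

\begin{lem}
\label{lem:descent}
If $k$ is a cover and $(p\cdot k,q\cdot k)$ is compatible, then so is $(p,q)$.
In particular, the legs of the image of a compatible span are compatible.
\end{lem}

\begin{proof}
Using \eqref{eq:image} in the first and last steps,
\[
  [\alpha\cdot p,\beta\cdot q]
  =[\alpha\cdot p\cdot k,\beta\cdot q\cdot k]
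  \sqsubseteq[Fp\cdot Fk,Fq\cdot Fk]
  \sqsubseteq[Fp,Fq].\qedhere
\]
\end{proof}

\subsection{Comparison and Composition}

\begin{thm}[Dubut]
\label{thm:main}
Let $F$ be an endofunctor of a regular category $\CC$.
\begin{enumerate}
\item Regular AM-bisimulations and HJ-bisimulations are the same relations.
\item If $\CC$ has pushouts, every regular AM-bisimulation is contained in a
behavioural equivalence.
\item If $F$ covers pullbacks, every behavioural equivalence is a regular
AM-bisimulation.
\item If $F$ covers pullbacks, the composite of two regular AM-bisimulations is
a regular AM-bisimulation.
\item Every AM-bisimulation is a regular AM-bisimulation. The converse holds
under the regular axiom of choice.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mono{\pair{p}{q}}{R}{X\times Y}$ represent a relation between the
coalgebras $\alpha$ and $\beta$.
\begin{enumerate}
\item \textbf{HJ-bisimulations.} Take
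$a=\pair{\alpha\cdot p}{\beta\cdot q}$ and $b=\pair{Fp}{Fq}$ in
Lemma~\ref{lem:inclusion}. Its three conditions say, in order, that $(p,q)$ is
compatible, that $R$ is an HJ-bisimulation, and that $R$ is a regular
AM-bisimulation. We use these equivalences freely below.

\item \textbf{Inclusion in a behavioural equivalence.} Let $\map{f}{X}{Z}$ and
$\map{g}{Y}{Z}$ be the pushout of $p$ and $q$. By~\eqref{eq:witness},
\[
  Ff\cdot\alpha\cdot p\cdot e=F(f\cdot p)\cdot w
  =F(g\cdot q)\cdot w=Fg\cdot\beta\cdot q\cdot e.
\]
After cancelling the epi $e$, the pushout gives $\map{\gamma}{Z}{FZ}$ with
$\gamma\cdot f=Ff\cdot\alpha$ and $\gamma\cdot g=Fg\cdot\beta$. So the pullback
of $f$ and $g$ is a behavioural equivalence. It contains $R$ because
$f\cdot p=g\cdot q$.

\item \textbf{Behavioural equivalences.} Let $(p,q)$ be the pullback of
homomorphisms $f$ and $g$ into $\map{\gamma}{Z}{FZ}$. Then
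\[
  Ff\cdot\alpha\cdot p=\gamma\cdot f\cdot p
  =\gamma\cdot g\cdot q=Fg\cdot\beta\cdot q,
\]
so $\pair{\alpha\cdot p}{\beta\cdot q}$ factors through the subobject
$FX\times_{FZ}FY$ of $FX\times FY$. Since $F$ covers pullbacks, this subobject
is $[Fp,Fq]$, and (1) applies.

\item \textbf{Composition.} Let $R$ be a regular AM-bisimulation, and let
$\mono{\pair{r}{s}}{S}{Y\times Z}$ represent another, from $\beta$ to
$\map{\gamma}{Z}{FZ}$. Let $(u,v)$ be the pullback of $q$ and $r$. We apply
Lemma~\ref{lem:square} in the first and last steps:
\begin{align*}
  [\alpha\cdot p\cdot u,\gamma\cdot s\cdot v]
  &\sqsubseteq[\alpha\cdot p,\beta\cdot q];[\beta\cdot r,\gamma\cdot s]
    &&(\beta\cdot q\cdot u=\beta\cdot r\cdot v)\\
  &\sqsubseteq[Fp,Fq];[Fr,Fs]
    &&\text{(compatibility)}\\
  &=[F(p\cdot u),F(s\cdot v)]
    &&\text{($F$ covers pullbacks).}
\end{align*}
So $(p\cdot u,s\cdot v)$ is compatible. Its image is $R;S$, which is therefore
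a regular AM-bisimulation by Lemma~\ref{lem:descent} and (1).

\item \textbf{AM-bisimulations.} If $\map{w}{R}{FR}$ witnesses an
AM-bisimulation, the mono $\pair{w}{\id}$ witnesses a regular one. If
$\pair{w}{e}$ witnesses a regular one and $t$ is a section of $e$, then
$w\cdot t$ witnesses an AM-bisimulation.\qedhere
\end{enumerate}
\end{proof}

The last step of Lemma~\ref{lem:descent} is only an inclusion, which is why
$Fk$ need not be a cover. The theorem thus applies to functors whose relation
lifting does not preserve composition.

\begin{exa}
\label{ex:torsion}
On abelian groups, let $FA=\{a\in A\mid 2a=0\}$. This functor preserves limits,
so it covers pullbacks. Let $\map{k}{\mathbb{Z}}{\mathbb{Z}/2}$ be the quotient
map, $R=[k,\id]$ and $S=[\id,k]$. Both $R;S$ and $\overline{F}(R;S)$ are the
diagonal of $\mathbb{Z}/2$. However, $\overline{F}R;\overline{F}S$ is the zero
subgroup, because $F\mathbb{Z}=0$.
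\end{exa}

\section{Bisimulations in a Topos}
\label{sec:topos}

Now let $\CC$ be a topos, and so in particular a regular category. Each object
$A$ has a membership relation
$\mono{\pair{\epsilon_1}{\epsilon_2}}{E_A}{A\times\pow A}$. A morphism
$\map{\xi}{S}{\pow A}$ \emph{classifies} the pullback of this relation along
$\id\times\xi$, and every relation from $A$ to $S$ is classified by exactly one
morphism. By definition, $\map{\eta_A}{A}{\pow A}$ classifies the diagonal, and
the covariant functor $\pow$ sends $\map{f}{A}{B}$ to the morphism classifying
$[f\cdot\epsilon_1,\epsilon_2]$.

\begin{defi}
A span $X\xleftarrow{p}S\xrightarrow{q}Y$ is \emph{toposal} from $\alpha$ to
$\beta$ if there is $\map{\xi}{S}{\pow FS}$ with
\[
  \pow Fp\cdot\xi=\eta_{FX}\cdot\alpha\cdot p,\qquad
  \pow Fq\cdot\xi=\eta_{FY}\cdot\beta\cdot q,
\]
that is, making $p$ and $q$ homomorphisms of $\pow F$-coalgebras. A
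\emph{toposal AM-bisimulation}~\cite{dubut25} is a relation whose legs form a
toposal span.
\end{defi}

\begin{lem}
\label{lem:singleton}
Let $\map{\xi}{S}{\pow A}$ classify $\mono{\pair{w}{e}}{W}{A\times S}$, and let
$\map{f}{A}{B}$ and $\map{h}{S}{B}$. Then $\pow f\cdot\xi=\eta_B\cdot h$ if and
only if $e$ is a cover and $f\cdot w=h\cdot e$.
\end{lem}

\begin{proof}
Precomposing a classifying morphism pulls back the relation it classifies.
Thus $\eta_B\cdot h$ classifies the mono $\pair{h}{\id}$. Both squares in
\[
\begin{tikzcd}[column sep=large]
W \arrow[r,"{\pair{w}{e}}"] \arrow[d]
 & A\times S \arrow[r,"f\times\id"] \arrow[d,"\id\times\xi"]
 & B\times S \arrow[d,"\id\times\xi"] \\
E_A \arrow[r,"{\pair{\epsilon_1}{\epsilon_2}}"']
 & A\times\pow A \arrow[r,"f\times\id"']
 & B\times\pow A
\end{tikzcd}
\]
are pullbacks, so $\pow f\cdot\xi$ classifies $[f\cdot w,e]$ by stability of
images. The two relations agree exactly when
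$\pair{f\cdot w}{e}=\pair{h}{\id}\cdot k$ for some cover $k$, and the second
component forces $k=e$.
\end{proof}

\begin{prop}
\label{prop:toposal}
A span is toposal if and only if it is compatible. In particular, toposal and
regular AM-bisimulations are the same relations.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:singleton} with $(f,h)=(Fp,\alpha\cdot p)$ and with
$(f,h)=(Fq,\beta\cdot q)$. The span is toposal exactly when some mono
$\mono{\pair{w}{e}}{W}{FS\times S}$, with $e$ a cover,
satisfies~\eqref{eq:witness}. By Lemma~\ref{lem:inclusion}, this is
compatibility.
\end{proof}

\begin{cor}
Given $\map{x}{I}{X}$ and $\map{y}{I}{Y}$, the pair $\pair{x}{y}$ factors
through a toposal AM-bisimulation from $\alpha$ to $\beta$ if and only if it
factors through $\pair{p}{q}$ for a toposal span $(p,q)$ from $\alpha$ to
$\beta$.
\end{cor}

\begin{proof}
In one direction, take the legs of the bisimulation. In the other, take
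$[p,q]$, which is a toposal AM-bisimulation by Proposition~\ref{prop:toposal}
and Lemma~\ref{lem:descent}.
\end{proof}

\section{Conclusion}

The comparison and composition results for regular AM-bisimulations follow from
two elementary lemmas on images, once the bisimulation condition is stated as
an inclusion for arbitrary spans. The condition descends to images for every
functor, and covering pullbacks makes it stable under composition of spans. It
would be interesting to see whether an ordered version of the inclusion
shortens the theory of simulations of~\cite{dubut25} in the same way.

\end{document}
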